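\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[text={150mm,220mm}]{geometry}
\usepackage{titlesec}
\titleformat*{\section}{\centering}
\titleformat{\subsection}[runin]{\bf}{\thesubsection}{4 pt}{\bf}[]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{initial}{Initial Condition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\title{The Exact Range of Gaussian Fluctuations for the Weakly Asymmetric Normalized Binary Contact Path Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

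\begin{document}
\maketitle

\begin{abstract}
Xue and Zhao \cite{XZfluc} proved that the density fluctuations of the weakly asymmetric normalized binary contact path process on $\Z^d$ converge to a generalized Ornstein-Uhlenbeck process when the dimension $d$ and the infection rate $\lambda$ are sufficiently large. We show that such a limit exists if and only if $d\geq3$ and $\lambda$ is at least the $L^2$ threshold $\lambda_*$. Above the threshold the normalization is $N^{1+d/2}$, and at the threshold it is $N^{1+d/2}\sqrt{\log N}$. Below the threshold no normalization gives a nonzero continuous limit. The initial profile need not be flat, and only second moments are assumed.
\end{abstract}

\section{Introduction}

\subsection{Background.}
We determine the parameters for which the density fluctuations of the weakly asymmetric normalized binary contact path process have an Ornstein-Uhlenbeck limit. The symmetric process is due to Griffeath \cite{Gri}, who showed that its second moments stay bounded when $d\geq 3$ and $\lambda$ exceeds an explicit threshold $\lambda_*$. In this range, Nagahata and Yoshida \cite{NY} proved that the mass spreads diffusively, and Xue and Zhao \cite{XZhydro} derived the hydrodynamic limit and conjectured a central limit theorem. In \cite{XZfluc} they proved that theorem for flat initial data, with $d$ and $\lambda$ larger than unspecified constants. The restriction comes from their use of uniform bounds on fourth moments.

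The closest related results concern directed polymers and the stochastic heat equation in $d\geq3$. Gaussian fluctuations were obtained for small coupling by Gu, Ryzhik and Zeitouni \cite{GRZ}, and up to but excluding the $L^2$ threshold by Lygkonis and Zygouras \cite{LZ} and by Cosco, Nakajima and Nakashima \cite{CNN}. At and beyond that threshold, within weak disorder, Junk \cite{Junk} and Junk and Lacoin \cite{JL} found the size of the polymer fluctuations up to a factor $N^{o(1)}$, and \cite{JL} gives the tail of the partition function up to constants. These papers leave the exact order and the limit law open. To our knowledge, no limit theorem for the fluctuation field at the threshold itself was known for any of these models.

We replace moment bounds by the asymptotics of a \emph{truncated} second moment. Given these, the proof combines a local approximation with the martingale central limit theorem, a scheme also used in \cite{CNN}. The main work is at $\lambda=\lambda_*$. There we express the truncated second moment through a measure with two distinguished paths, in the spirit of \cite{HR}, and show that it grows logarithmically, with a constant given by a Lyapunov exponent. Positivity of this exponent is delicate in $d=3$. It is related to the marginal relevance of disorder in pinning models \cite{GLT,BT,BS}, and the kernel $(s-r)^{-1/2}$ in our entropy estimate is borrowed from \cite{GLT}. Below the threshold we use exceptionally high peaks to rule out a Gaussian limit, an idea that appears for polymers in \cite{Junk}.

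\subsection{The model.}
Fix $\lambda>0$ and $\lambda_1\in\R$, and let $N$ be a large integer. Let $O$ be the origin of $\Z^d$, let $e$ range over the $2d$ unit vectors $\pm e_i$, and put
\[
\lambda(\pm e_i)=\lambda\mp\lambda_1/N,\qquad \alpha=2d\lambda,\qquad \kappa=1+\alpha .
\]
Each site $x$ carries independent Poisson processes on the whole time axis: \emph{death marks} of rate $1$ and, for each $e$, \emph{arrows} $x\to x+e$ of rate $\lambda(e)$. We call all of these \emph{marks}. The process $\eta_s\in[0,\infty)^{\Z^d}$ follows three rules.
\begin{enumerate}[(i)]
\item At a death mark at $x$, the value $\eta(x)$ becomes $0$.
\item At an arrow $x\to x+e$, the value $\eta(x)$ becomes $\eta(x)+\eta(x+e)$.
\item Between marks, $\frac{d}{ds}\eta_s(x)=(1-\alpha)\eta_s(x)$.
\end{enumerate}
This is a linear system in the sense of \cite[Chapter 9]{Lig}. The model of \cite{XZfluc} has a further growth rate $\lambda_2/N^2$. It only multiplies $\eta_{tN^2}$ by $e^{\lambda_2t}$, so we take $\lambda_2=0$.

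Let $\gamma_d$ be the probability that simple random walk on $\Z^d$ never returns to its starting point. Set
\[
\lambda_*=\frac1{2d(2\gamma_d-1)}\quad(d\geq3),\qquad \lambda_*=\infty\quad(d\leq2),\qquad \theta=\frac{\kappa}{2\alpha\gamma_d}\in(0,\infty].
\]
Then $\theta<1$, $\theta=1$ and $\theta>1$ correspond to $\lambda>\lambda_*$, $\lambda=\lambda_*$ and $\lambda<\lambda_*$.

\subsection{Hydrodynamics.}
We make the following assumption throughout.

\begin{initial}
The variables $\eta_0(x)$ are independent of each other and of the marks, $\sup_{x,N}\E[\eta_0(x)^2]<\infty$, and $\E[\eta_0(x)]=\rho_0(x/N)$. The profile $\rho_0:\R^d\to[0,\infty)$ is bounded, almost everywhere continuous, and not almost everywhere zero.
\end{initial}

The mean $\rho^N_s(x)=\E[\eta_s(x)]$ solves $\partial_s\rho^N=\mathcal G\rho^N$, where $\mathcal Gf(x)=\sum_e\lambda(e)[f(x+e)-f(x)]$ generates a random walk. The central limit theorem for this walk gives
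\begin{equation}\label{mean}
\rho^N_{s_N}(x_N)\to\rho(t,u)\quad\text{whenever }(s_N/N^2,x_N/N)\to(t,u)\text{ with }t>0,
\end{equation}
where $\rho$ is the bounded solution of $\partial_t\rho=\lambda\Delta\rho-2\lambda_1\sum_i\partial_{u_i}\rho$ with initial value $\rho_0$. For $\lambda>\lambda_*$ and integrable $\rho_0$, it is proved in \cite{XZhydro} that the empirical measure of $\eta_{tN^2}$ converges in probability to $\rho(t,u)\,du$.

\subsection{Fluctuations.}
Fix $T>0$. Given constants $b_N>0$, define the fluctuation field by
\[
\Y^N_t(H)=\frac1{b_N}\sum_{x\in\Z^d}\big(\eta_{tN^2}(x)-\rho^N_{tN^2}(x)\big)H(x/N),\qquad H\in\mathcal S(\R^d).
\]
Convergence and tightness refer to the Skorohod space $D([0,T],\mathcal S'(\R^d))$. Let $\mathcal B=\lambda\Delta+2\lambda_1\sum_i\partial_{u_i}$. For $\Sigma>0$, let $\mathrm{OU}(\Sigma)$ denote the solution of
\[
d\Y_t=\Big(\lambda\Delta\Y_t-2\lambda_1\sum_{i=1}^d\partial_{u_i}\Y_t\Big)dt+\sqrt{\Sigma}\,\rho(t,\cdot)\,d\mathcal W_t,\qquad\Y_0=0,
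\]
driven by space-time white noise. That is, $\Y$ is continuous and, for each $H$, the process $\Y_t(H)-\int_0^t\Y_s(\mathcal BH)\,ds$ is a martingale started from $0$ with bracket $\Sigma\int_0^t\int\rho(s,u)^2H(u)^2\,du\,ds$. This determines the law of $\Y$, see \cite{HS}.

\begin{theorem}\label{main}
\begin{enumerate}[(i)]
\item Let $d\geq3$, $\lambda>\lambda_*$ and $b_N=N^{1+d/2}$. Then $\Y^N$ converges in distribution to $\mathrm{OU}(\Sigma)$ with $\Sigma=\kappa/(1-\theta)$.
\item Let $d\geq3$, $\lambda=\lambda_*$ and $b_N=N^{1+d/2}\sqrt{\log N}$. Then $\Y^N$ converges in distribution to $\mathrm{OU}(\Sigma)$ with
\[
\Sigma=\frac{(d+2)\kappa^2}{2\chi},
\]
where $\chi\in(0,\infty)$ depends only on $d$ and is defined in \eqref{chi}.
\item Let $d\geq1$ and $0<\lambda<\lambda_*$. For every choice of $b_N$, any subsequential limit of $\Y^N$ with continuous paths is identically zero. Moreover, there is $q\in(1,2)$ such that no subsequence of $\Y^N$ is tight if $b_N=o(N^{\min\{d,(d+2)/q\}})$.
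\end{enumerate}
\end{theorem}

\begin{remark}
The constant in (i) equals $(1+2\lambda d)(1+1/h_\lambda)$ with $h_\lambda=1/\theta-1$. Thus the main theorem of \cite{XZfluc} is the case of (i) with $d$ and $\lambda$ large, $\rho_0\equiv1$, and i.i.d.\ initial data with bounded fourth moments. Part (ii) extends the hydrodynamic limit to $\lambda=\lambda_*$, since $b_N=o(N^d)$. For $d\geq3$, part (iii) shows that the field with the usual normalization $N^{1+d/2}$ is not even tight.
\end{remark}

\begin{remark}
We have no closed formula for $\chi$. We also do not identify the discontinuous limits that may arise for $\lambda<\lambda_*$. For polymers, stable limits are expected in the corresponding part of the weak disorder phase \cite{Junk}.
\end{remark}

Section \ref{sec2} deduces Theorem \ref{main} from Propositions \ref{trunc} and \ref{peaks}, which are proved in Sections \ref{sec3} and \ref{sec4}. Positive constants $c,C$ do not depend on $N$ and may change from line to line.

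\section{Proof of Theorem \ref{main}}\label{sec2}

\subsection{Duality and the two main estimates.}
Read the marks backward in time. A path is \emph{open} if it jumps only along arrows and meets no death mark. Let $Z^{s,x}_t(y)$ be $e^{(1-\alpha)t}$ times the number of open paths from $(s,x)$ to $(s-t,y)$. By linearity,
\begin{equation}\label{dual}
\eta_s(x)=\sum_yZ^{s,x}_s(y)\,\eta_0(y).
\end{equation}
Up to translation, the law of $Z^{s,x}$ is that of $Z=Z^{0,O}$. In its own time, $Z(y)$ is set to zero at rate $1$ and is added to $Z(y+e)$ at rate $\lambda(e)$. Hence, if $f$ is bounded and $(\partial_t+\mathcal G)f=0$, then $\sum_yZ_t(y)f(t,y)$ is a martingale with predictable bracket
\begin{equation}\label{bracket}
\int_0^t\sum_yZ_r(y)^2\Big[f(r,y)^2+\sum_e\lambda(e)f(r,y+e)^2\Big]dr.
\end{equation}
In particular $W_t=\sum_yZ_t(y)$ is a martingale with $d\langle W\rangle_t=\kappa\|Z_t\|^2dt$, where $\|\cdot\|$ is the $\ell^2$ norm. Put
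\[
W_t^*=\sup_{r\leq t}W_r,\qquad\sigma(u)=\inf\{t:W_t>u\},\quad u\geq1 .
\]
A jump at most doubles $W$, so $W_{t\wedge\sigma(u)}\leq2u$. We set $W_{\sigma(u)}=\lim_tW_t$ when $\sigma(u)=\infty$. Let $\mathcal R_t$ be the largest number of arrows that a path from the starting point can use within time $t$, ignoring death marks. We have
\begin{equation}\label{crude}
\E[(W_t^*)^4]\leq Ce^{Ct},\qquad\P(\mathcal R_t\geq n)\leq e^{Ct-n}.
\end{equation}
For the first bound, the generator applied to $W^4$ is at most $(15\alpha+4)W^4$, and we use Doob's inequality. For the second, the expected number of chains of $n$ arrows is $(\alpha t)^n/n!$.

The first main estimate concerns the stopped second moment. Write $\ell_N=1$ if $\lambda>\lambda_*$ and $\ell_N=\log N$ if $\lambda=\lambda_*$.

\begin{proposition}\label{trunc}
Let $d\geq3$, $\lambda\geq\lambda_*$ and $R=(\log N)^3$. For every $a>0$,
\[
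\lim_{N\to\infty}\frac{\E[W_{\sigma(N^a)\wedge R}^2]}{\ell_N}=\lim_{N\to\infty}\frac{\E[W_{\sigma(N^a)}^2]}{\ell_N}=v(a):=
\begin{cases}1/(1-\theta),&\lambda>\lambda_*,\\ \kappa a/\chi,&\lambda=\lambda_*.\end{cases}
\]
Moreover, $\E[W_{\sigma(u)}^2]\leq C\log u$ for all $u\geq2$ and all large $N$.
\end{proposition}

The second says that below the threshold a power sum of $\eta$ is controlled by its largest term. For $t,K>0$, consider the space-time boxes
\[
\Lambda=[0,tN^2]\times[-KN,KN]^d,\qquad\Lambda^+=[0,tN^2+N]\times[-(K+1)N,(K+1)N]^d.
\]
Integration over such a box means integration in time and summation over lattice sites.

\begin{proposition}\label{peaks}
Let $\lambda<\lambda_*$. There is $q\in(1,2)$ such that, for all $t,K>0$, all large $N$ and all $b>0$,
\[
\E\Big[\int_\Lambda\eta^q\,;\ \sup_{\Lambda^+}\eta\leq b\Big]\leq C(t,K)\,b^q .
\]
\end{proposition}

We also need some facts about $m(t)=\E\|Z_t\|^2$. Let $\mathbf A$ be the adjacency matrix of $\Z^d$, let $\one_O$ be the projection on the origin, and put $\mathbf\Psi=2\lambda\mathbf A-2\alpha+\kappa\one_O$. Write $\tilde m(z)=\int_0^\infty e^{-zt}m(t)\,dt$.

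\begin{lemma}\label{lemm}
We have $m(t)=e^{t\mathbf\Psi}(O,O)$, which does not depend on $N$. If $\theta\leq1$, then $m$ is convex and non-increasing. Furthermore:
\begin{enumerate}[(i)]
\item if $\theta<1$, then $1+\kappa\int_0^\infty m(t)\,dt=1/(1-\theta)$;
\item if $\theta=1$, then $\tilde m(z)\geq cz^{-1/2}$ for $z\leq1$, and as $t\to\infty$, $m(t)$ is asymptotic to a positive multiple of $t^{-1/2}$, $1/\log t$ or $1$, for $d=3$, $d=4$ or $d\geq5$ respectively;
\item if $\theta>1$, then $\limsup_{t\to\infty}t^{-1}\log m(t)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_t$ be the transition function of $\mathcal G$. Then $g(t)=\sum_yp_t(O,y)^2$ is the return probability of simple random walk of rate $2\alpha$. So $g(t)\sim ct^{-d/2}$ and $\kappa\int_0^\infty g=\theta$. Apply \eqref{bracket} to $f(r,\cdot)=p_{t-r}(\cdot,y)$ and sum over $y$ to get $m=g+\kappa\,g*m$. By Duhamel's formula $e^{t\mathbf\Psi}(O,O)$ solves the same equation, whose locally bounded solution is unique. Iterating gives
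\[
\tilde m=\sum_{n\geq0}\kappa^n\tilde g^{\,n+1},
\]
which proves (i). If $\theta>1$, then $\tilde m(z)=\infty$ for some $z>0$, which proves (iii).

If $\theta\leq1$, then $\tilde m(z)<\infty$ for all $z>0$. The spectral measure of $\mathbf\Psi$ at $O$ is then supported in $(-\infty,0]$, so $m$ is convex and non-increasing. If $\theta=1$, then $1-\kappa\tilde g(z)=\kappa\int(1-e^{-zt})g(t)\,dt$. As $z\downarrow0$ this is asymptotic to a multiple of $\sqrt z$, $z\log(1/z)$ or $z$ in the three cases. Karamata's Tauberian theorem for monotone densities \cite[Section XIII.5]{Fel} gives (ii).
\end{proof}

\subsection{The quadratic variation.}
In this subsection and the next, $\lambda\geq\lambda_*$, $a_0=1+d/2$ and $b_N^2=N^{2a_0}\ell_N$. Put $w(u)=(1+|u|)^{-d-1}$ and
\[
\|f\|_N^2=\frac1{b_N^2}\int_0^{TN^2}\sum_xf(s,x)^2w(x/N)^2\,ds .
\]

\begin{lemma}\label{qv}
The variables $\|\eta\|_N$ are tight, and $\|\eta\one_{\{\eta>\epsilon b_N\}}\|_N\to0$ in probability for every $\epsilon>0$. If $t\leq T$ and $\phi$ is continuous with $|\phi|\leq Cw^2$, then, in probability,
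\begin{equation}\label{lln}
\frac1{b_N^2}\int_0^{tN^2}\sum_x\eta_s(x)^2\phi(x/N)\,ds\to v(a_0)\int_0^t\int_{\R^d}\rho(s,u)^2\phi(u)\,du\,ds .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: moments below two.} Fix $(s,x)$, and let $Z,W,\sigma,\mathcal R$ refer to the dual started there. By \eqref{dual}, $\eta_s(x)=M_s+\Xi$, where
\[
M_r=\sum_yZ_r(y)\rho^N_{s-r}(y),\qquad\Xi=\sum_yZ_s(y)\big(\eta_0(y)-\rho^N_0(y)\big).
\]
By \eqref{bracket}, $(M_r)_{r\leq s}$ is a martingale with $0\leq M\leq CW$ and $d\langle M\rangle\leq C\,d\langle W\rangle$. The variable $\Xi$ is centered given the marks, and $\E[\Xi^2]\leq Cm(s)\leq C$. Proposition \ref{trunc} gives, for $u\geq2$,
\[
\P(\eta_s(x)>u)\leq\P(\sigma(u)<\infty)+u^{-2}\E\big[(M_{\sigma(u)\wedge s}+\Xi)^2\big]\leq Cu^{-2}\log u .
\]
Hence $\E[\eta_s(x)^p]$ is bounded in $s,x,N$ for each $p\in[1,2)$.

Consider the first time at which $\eta(x)w(x/N)$ exceeds a level $h$ for some $x$ in a given finite set. With probability $e^{-1}$ that site has no death mark during the next unit of time, and its value then decreases by at most a factor $e^{-\alpha}$. Letting the finite set increase to $\Z^d$, we get
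\begin{equation}\label{sup}
h^p\,\P\Big(\sup_{s\leq TN^2,\,x}\eta_s(x)w(x/N)>h\Big)\leq C\,\E\int_0^{TN^2+1}\sum_x\eta_s(x)^pw(x/N)^p\,ds\leq C_pN^{2a_0}.
\end{equation}

\emph{Step 2: local approximation.} Fix $\delta\in(0,1)$, and let $a_\pm=a_0\pm\delta$ and $\sigma_\pm=\sigma(N^{a_\pm})$. Define
\[
X(s,x)=W_{\sigma_-\wedge R}\,\one_{\{\mathcal R_R<R^2\}},\qquad F(s,x)=\{\sigma_+\leq s\}.
\]
The field $X$ is stationary and bounded by $2N^{a_-}$. The value $X(s,x)$ depends only on the marks in $[s-R,s]\times(x+[-R^2,R^2]^d)$. By \eqref{crude}, $\P(\mathcal R_R\geq R^2)$ decays faster than any power of $N$. In particular $\E[X^2]/\ell_N\to v(a_-)$.

Let $s\geq R$. On $F^c$ we have
\[
\eta_s(x)-\rho_s^N(x)X=\big(M_{\sigma_+\wedge s}-M_{\sigma_-\wedge R}\big)+\Xi+\big(M_{\sigma_-\wedge R}-\rho_s^N(x)X\big).
\]
Suppose that $(s/N^2,x/N)\to(t,u)$ with $t>0$. The three terms are estimated as follows.
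\begin{itemize}
\item The first has second moment at most $C\,\E[W_{\sigma_+}^2-W_{\sigma_-\wedge R}^2]\leq(C\delta+o(1))\ell_N$, by Proposition \ref{trunc}. Here $C$ does not depend on $\delta$.
\item The second has second moment at most $Cm(s)=o(\ell_N)$, by Lemma \ref{lemm}.
\item The third is $o(1)X$ on $\{\mathcal R_R<R^2\}$, by \eqref{mean}, and is at most $CN^{a_-}$ in absolute value otherwise. So its second moment is $o(\ell_N)$.
\end{itemize}
For every $s\geq0$ we also have $\eta_s(x)\leq CW_{\sigma_+\wedge s}+|\Xi|$ on $F^c$. Thus $\ell_N^{-1}\E[(\eta-\rho^NX)^2;F^c]$ is uniformly bounded, and Fatou's lemma gives
\begin{equation}\label{good}
\limsup_{N\to\infty}\E\big\|(\eta-\rho^NX)\one_{F^c}\big\|_N^2\leq C\delta .
\end{equation}

\emph{Step 3: the event $F$.} By Proposition \ref{trunc}, $\P(F)\leq CN^{-2a_+}\log N$. Hence $\E\|\rho^NX\one_F\|_N^2\leq CN^{-4\delta}\log N\to0$. By optional stopping,
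\[
\E[\eta_s(x);F]=\E[M_{\sigma_+};F]\leq CN^{-a_+}\log N,
\]
so that
\[
\E\int_0^{TN^2}\sum_x\eta_s(x)\one_{F(s,x)}w(x/N)\,ds\leq CN^{a_0-\delta}\log N .
\]
By \eqref{sup} with $p$ close to $2$, the supremum of $\eta w$ is at most $N^{a_0+\delta/2}$ with probability tending to one. Multiplying the last two bounds shows that $\|\eta\one_F\|_N\to0$ in probability. Together with \eqref{good}, this gives
\begin{equation}\label{approx}
\limsup_{N\to\infty}\P\big(\|\eta-\rho^NX\|_N>\epsilon\big)\leq C\delta/\epsilon^2,\qquad\epsilon>0 .
\end{equation}

\emph{Step 4: conclusion.} Replace $\eta$ by $\rho^NX$ on the left of \eqref{lln}. By \eqref{mean}, the expectation converges to the right side with $v(a_-)$ in place of $v(a_0)$. Since $X$ has finite range and $\E[X^4]\leq CN^{2a_-}\ell_N$, the variance is at most
\[
Cb_N^{-4}N^{2a_0}R^{2d+1}N^{2a_-}\ell_N\leq CR^{2d+1}N^{-2\delta}\to0 .
\]
Also $\limsup_N\E\|\rho^NX\|_N^2\leq C$, uniformly in $\delta$. So \eqref{approx} gives the tightness of $\|\eta\|_N$, and the Cauchy-Schwarz inequality gives \eqref{lln} on letting $\delta\downarrow0$. Finally, $\rho^NX=o(b_N)$ uniformly, so $\eta\one_{\{\eta>\epsilon b_N\}}\leq2|\eta-\rho^NX|$ for large $N$. The remaining claim follows from \eqref{approx}.
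\end{proof}

\subsection{Tightness and characterization of the limit.}
We now prove parts (i) and (ii). Let $\mathcal B_NH(u)=N^2\sum_e\lambda(e)[H(u-e/N)-H(u)]$, so that $\mathcal B_NH\to\mathcal BH$ in $\mathcal S(\R^d)$. Compensating the Poisson processes gives
\begin{equation}\label{dynkin}
\Y_t^N(H)=\Y_0^N(H)+\int_0^t\Y_s^N(\mathcal B_NH)\,ds+\M_t^N(H),
\end{equation}
where $\M^N(H)$ is a martingale with
\begin{equation}\label{br2}
\langle\M^N(H)\rangle_t=\frac1{b_N^2}\int_0^{tN^2}\sum_x\eta_s(x)^2\Big[H\Big(\frac xN\Big)^2+\sum_e\lambda(e)H\Big(\frac{x-e}N\Big)^2\Big]ds .
\end{equation}
The square bracket equals $\kappa H(x/N)^2+O(w(x/N)^2/N)$. Each summand comes from jumps of size $\eta_{s-}(x)/b_N$ times the corresponding value of $H$.

Lemma \ref{qv} therefore gives the conditional Lindeberg condition, and convergence in probability of \eqref{br2} to $\Sigma\int_0^t\int\rho^2H^2$ with $\Sigma=\kappa v(a_0)$. This is the constant in the theorem. By the martingale central limit theorem \cite[Theorem VIII.3.22]{JS}, these two conditions imply that $\M^N(H)$ converges to a continuous centered Gaussian martingale with that bracket. By polarization, the convergence is joint for finitely many test functions.

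To handle the drift, put $|G|_w=\sup|G|/w$. The semigroup $\mathsf T_t=e^{t\mathcal B_N}$ satisfies $|\mathsf T_tG|_w\leq C|G|_w$ for $t\leq T$, since the rescaled walk has bounded moments. Duhamel's formula reads
\[
\Y^N_t(G)=\Y_0^N(\mathsf T_tG)+\int_0^td\M^N_s(\mathsf T_{t-s}G).
\]
The first term has second moment at most $CN^{-2}|G|_w^2$. Stop the stochastic integral when the time integral defining $\|\eta\|_N^2$ reaches a level $K$. By \eqref{br2},
\[
\E\Big[\int_0^T\Y_t^N(G)^2dt\,;\ \|\eta\|_N^2<K\Big]\leq C(1+K)|G|_w^2 .
\]
Recall that $\|\eta\|_N$ is tight. Taking $G=\mathcal B_NH$ and using the Cauchy-Schwarz inequality, we see that the integral in \eqref{dynkin} has tight $\frac12$-H\"older norm. Taking $G=\mathcal B_NH-\mathcal BH$, we see that replacing $\mathcal B_N$ by $\mathcal B$ causes an error that tends to zero in probability, uniformly in $t$.

Thus $\Y^N(H)$ is tight, with continuous limit points. By Mitoma's theorem \cite{Mit}, tightness for each test function implies tightness of $\Y^N$ and $\M^N$. Every joint limit point satisfies $\Y_t(H)=\int_0^t\Y_s(\mathcal BH)\,ds+\M_t(H)$, with $\M$ the Gaussian martingale above. Hence $\Y$ is $\mathrm{OU}(\Sigma)$.\qed

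\subsection{Below the threshold.}
We prove part (iii), with $q$ from Proposition \ref{peaks}. Fix $t<T$ and $K$, and take $H_K\in C_c^\infty(\R^d)$ equal to one on $[-K-1,K+1]^d$. Suppose that $\eta$ exceeds $b$ in $\Lambda^+$. With probability $1-e^{-1}$, the first site to do so receives a death mark within one unit of time. Just before that mark its value is at least $e^{-\alpha}b$. Therefore, for large $N$,
\begin{equation}\label{jump}
\P\Big(\sup_{\Lambda^+}\eta>b\Big)\leq2\,\P\Big(\sup_{s\leq T}|\Y^N_s(H_K)-\Y^N_{s-}(H_K)|\geq e^{-\alpha}b/b_N\Big).
\end{equation}

Suppose that a subsequence is tight and that $b_N=o(N^{\min\{d,(d+2)/q\}})$ along it. By \eqref{jump}, $b_N^{-1}\sup_{\Lambda^+}\eta$ is tight. Proposition \ref{peaks} then gives $N^{-d-2}\int_\Lambda\eta^q\to0$ in probability, and so $N^{-d-2}\int_\Lambda\eta\to0$ by H\"older's inequality. On the other hand, take a smooth nonzero $H\geq0$ supported in $[-K,K]^d$. Tightness and $b_N=o(N^d)$ imply that, in probability,
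\[
N^{-d-2}\int_0^{tN^2}\sum_x\eta_s(x)H(x/N)\,ds\to\int_0^t\int\rho H>0 .
\]
This contradiction proves the second assertion of (iii).

Now suppose that a subsequence converges to a continuous process $\Y$. By what we have just proved, $b_N/N^{d/2}\to\infty$ along it, so $\Y_0=0$. By \eqref{jump}, $b_N^{-1}\sup_{\Lambda^+}\eta\to0$ in probability. Proposition \ref{peaks} gives, for every $\epsilon>0$,
\[
\E\Big[b_N^{-2}\int_\Lambda\eta^2\,;\ \sup_{\Lambda^+}\eta\leq\epsilon b_N\Big]\leq C\epsilon^2 .
\]
Hence \eqref{br2} tends to zero in probability for $H\in C_c^\infty(\R^d)$, and so does $\M^N_t(H)$, by Lenglart's inequality.

The convergent subsequence is tight by Mitoma's theorem. On a compact subset of $D([0,T],\mathcal S')$, the values of all paths form an equicontinuous family of functionals, by the Banach-Steinhaus theorem. We may therefore replace $\mathcal B_N$ by $\mathcal B$ in \eqref{dynkin} and pass to the limit. This gives $\Y_t(H)=\int_0^t\Y_s(\mathcal BH)\,ds$, which extends by continuity to all $H\in\mathcal S(\R^d)$ and $t\leq T$. Uniqueness for the heat equation in $\mathcal S'$ gives $\Y\equiv0$.\qed

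\section{Proof of Proposition \ref{trunc}}\label{sec3}

In this section time runs in the direction of the dual process $Z$. For a stopping time $\varsigma\leq\sigma(u)$,
\begin{equation}\label{iso}
\E[W_\varsigma^2]=1+\kappa\int_0^\infty\E\big[\|Z_t\|^2;\varsigma>t\big]dt .
\end{equation}
Suppose first that $\lambda>\lambda_*$. The integrand is at most $m(t)$, which is integrable. For fixed $t$, \eqref{crude} gives $\E[\|Z_t\|^2;\sigma(N^a)\leq t]\leq N^{-2a}\E[(W_t^*)^4]\to0$. The proposition follows from dominated convergence and Lemma \ref{lemm}(i).

For the rest of the section $\lambda=\lambda_*$, that is, $\kappa=2\alpha\gamma_d$.

\subsection{A measure with two spines.}
Let $k(x)$ be the probability that simple random walk started from $x$ ever visits $O$. Then $k(O)=1$, $k(e)=1-\gamma_d$, and $k$ is harmonic off $O$. Hence $\mathbf\Psi k=0$. Consider the Markov chain $(\xi,\xi')$ started from $(O,O)$ with the following transitions, where $D=\xi-\xi'$:
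\begin{align*}
(\xi,\xi')&\to(\xi+e,\xi')&&\text{at rate }\lambda(e)k(D+e)/k(D),\\
(\xi,\xi')&\to(\xi,\xi'+e)&&\text{at rate }\lambda(e)k(D-e)/k(D),\\
(\xi,\xi')&\to(\xi+e,\xi'+e)&&\text{at rate }\lambda(e)\one_{\{D=O\}}.
\end{align*}
Put $I_t=\one_{\{D_t=O\}}$ and $L_t=\int_0^tI_s\,ds$. The total jump rate is $2\alpha-I_t$. The difference $D$ is a Markov chain with transition function $e^{t\mathbf\Psi}(x,y)k(y)/k(x)$, which does not depend on $N$.

Take Poisson marks independent of the chain. Add one arrow for each transition of the chain, and delete the death marks lying on $\xi$ or $\xi'$. Let $\hP$ be the joint law of the chain and the resulting marks $\omega$. We write $\hP^0$ when $\lambda_1=0$. Both $\xi$ and $\xi'$ are open paths, and $\hE[I_t]=m(t)$.

\begin{lemma}\label{spine}
Let $F\geq0$ be a function of the marks and of two paths on $[0,t]$. Then
\[
\hE[F(\omega,\xi,\xi')]=\E\Big[e^{2(1-\alpha)t}\sum_{\pi,\pi'}k(\pi_t-\pi'_t)F(\omega,\pi,\pi')\Big],
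\]
where the sum is over ordered pairs of open paths on $[0,t]$ started from $O$.
\end{lemma}

\begin{proof}
Apply the multivariate Mecke formula \cite[Theorem 4.4]{LP} to the distinct arrows used by the pair. Arrows with directions $e^1,\dots,e^n$ at times $t_1<\dots<t_n$ have intensity $\prod_i\lambda(e^i)\,dt_i$, and are added to an independent copy of the marks. The pair avoids death marks with probability $e^{-2t+L_t}$. Conditioning on this event deletes the death marks on the two paths. The total weight of the pair is thus
\[
k(D_t)\,e^{-2\alpha t+L_t}\prod_i\lambda(e^i)\,dt_i .
\]
This is the law of the chain, because the ratios of $k$ in its rates telescope.
\end{proof}

Put $Q_t=\sum_{x,y}Z_t(x)Z_t(y)k(x-y)\leq W_t^2$. If $F$ depends only on the marks in $[0,t]$, the lemma gives
\begin{equation}\label{tilt}
\hE[F]=\E[Q_tF],\qquad\hE[I_tF]=\E[\|Z_t\|^2F].
\end{equation}
In particular $Q$ is a $\P$-martingale, and \eqref{iso} becomes
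\begin{equation}\label{iso2}
\E[W_\varsigma^2]=1+\kappa\,\hE[L_\varsigma].
\end{equation}
So we have to find how much collision time is needed under $\hP$ for $W$ to reach a given level.

Since $\int_0^\infty m=\infty$, the chain $D$ is recurrent. Let $\tau_l=\inf\{t:L_t>l\}$. This is a subordinator, and its Laplace exponent is $1/\tilde m$, since $\tilde m(z)=\int_0^\infty\hE[e^{-z\tau_l}]\,dl$. Lemma \ref{lemm}(ii) gives
\begin{equation}\label{tau}
\hP(\tau_n>t)\leq2\,\hE[1-e^{-\tau_n/t}]\leq Cn/\sqrt t,\qquad t\geq1 .
\end{equation}
Note also that $\tau_{n+1}\geq\tau_n+1$ and $D_{\tau_n}=O$.

Finally, for $t\geq1$, the laws of $(\xi_r,\xi'_r,Z_r)_{r\leq t}$ under $\hP$ and $\hP^0$ are at total variation distance at most
\begin{equation}\label{tv}
Ct^{2d+1}/N+Ce^{Ct-t^2/2}.
\end{equation}
Indeed, the ratios $k(x+e)/k(x)$ are at most $2d$, so all rates differ by $O(1/N)$. We can thus couple the chains on $[0,t]$, and the marks on $[0,t]\times[-t^2,t^2]^d$, with failure probability at most $Ct^{2d+1}/N$. The duals then agree unless $\mathcal R_t\geq t^2$. By \eqref{tilt}, \eqref{crude} and the Cauchy-Schwarz inequality, this has probability at most $Ce^{Ct-t^2/2}$.

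\subsection{An entropy estimate.}
The next lemma shows that the mass grows faster than any power of $t$, in the sense of logarithmic means. The idea is that $\xi$ jumps faster while the two spines are together, and that this can be detected from its jump times alone.

\begin{lemma}\label{entropy}
For all large $t$, $\hE^0[\log W_t]\geq c(\log t)^2$.
\end{lemma}

\begin{proof}
We take $\lambda_1=0$ and drop the superscript. Let $J_t$ count the jumps of $\xi$, and let $\beta=1-\gamma_d$. Summing the rates shows that $J$ has intensity $\alpha(1+\beta I_{s-})$. Let $f_s$ be a predictable version of $\hE[I_s\mid J_r,\,r<s]$, viewed as a $[0,1]$-valued function of the jump times before $s$. For a path with jump counting process $J$, define
\[
\mathcal E_t=\exp\Big(\int_0^t\log(1+\beta f_s)\,dJ_s-\alpha\beta\int_0^tf_s\,ds\Big).
\]
This has mean one when $J$ is a Poisson process of rate $\alpha$. Use Lemma \ref{spine}, bound $k$ by one, and sum over $\pi'$ to get
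\[
\hE\big[\mathcal E_t(\xi)/W_t\big]\leq\E\Big[e^{(1-\alpha)t}\sum_\pi\mathcal E_t(\pi)\Big]=1 .
\]
The equality is the Mecke formula for one path, which turns the sum into an expectation for simple random walk of rate $\alpha$. Jensen's inequality, and $(1+x)\log(1+x)-x\geq x^2/3$ on $[0,1]$, now give
\begin{align}
\hE[\log W_t]\geq\hE[\log\mathcal E_t(\xi)]&=\alpha\int_0^t\hE\big[(1+\beta f_s)\log(1+\beta f_s)-\beta f_s\big]ds\notag\\
&\geq\frac{\alpha\beta^2}3\int_0^t\hE[f_s^2]\,ds.\label{ent}
\end{align}
It suffices to show that $\hE[f_s^2]\geq c\,s^{-1}\log s$ for large $s$. For $d\geq4$ this follows from $\hE[f_s^2]\geq m(s)^2$ and Lemma \ref{lemm}(ii).

For $d=3$ that bound misses by a logarithm. We test $f_s$ against
\[
V=\int_{s/2}^{s-1}(s-r)^{-1/2}\,(dJ_r-\alpha\,dr).
\]
By the Markov property at the jump time $r<s$, and the form of the transition function of $D$,
\[
\hE[I_s\,dJ_r]=\big[e^{r\mathbf\Psi}(\lambda\mathbf A+\alpha\one_O)e^{(s-r)\mathbf\Psi}\big](O,O)\,dr .
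\]
Here $\lambda\mathbf A$ accounts for jumps of $\xi$ alone, and $\alpha\one_O$ for joint jumps. Since $\kappa/2=\alpha\gamma_d$, we have $\lambda\mathbf A+\alpha\one_O=\frac12\mathbf\Psi+\alpha+\alpha\beta\one_O$. Therefore
\[
\hE[f_sV]=\hE[I_sV]=\int_{s/2}^{s-1}(s-r)^{-1/2}\Big[\tfrac12m'(s)+\alpha\beta\,m(r)m(s-r)\Big]dr .
\]
By convexity, $|m'(s)|\leq2m(s/2)/s\leq Cs^{-3/2}$. Lemma \ref{lemm}(ii) then gives $\hE[f_sV]\geq cs^{-1/2}\log s$ for large $s$.

Next, split $V$ into its martingale part and the drift $\alpha\beta\int(s-r)^{-1/2}I_r\,dr$. The martingale part has second moment at most $C\log s$. Since $\hE[I_rI_{r'}]=m(r)m(r'-r)$ for $r<r'$, the drift has second moment at most
\[
Cs^{-1/2}\int_{s/2}^s(s-r)^{-1/2}\int_r^s(s-r')^{-1/2}(r'-r)^{-1/2}\,dr'\,dr\leq C .
\]
Thus $\hE[V^2]\leq C\log s$, and
\[
\hE[f_s^2]\geq\frac{(\hE[f_sV])^2}{\hE[V^2]}\geq c\,\frac{\log s}s .
\]
Inserting this in \eqref{ent} completes the proof.
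\end{proof}

\subsection{The Lyapunov exponent.}
For integers $0\leq i<n$, let $S_{i,n}$ be the logarithm of $e^{(1-\alpha)(\tau_n-\tau_i)}$ times the number of open paths from $(\tau_i,\xi_{\tau_i})$ to $(\tau_n,\xi_{\tau_n})$. In particular $S_{0,n}=\log Z_{\tau_n}(\xi_{\tau_n})$. Concatenation of paths gives
\[
S_{i,n}\geq S_{i,j}+S_{j,n},\qquad i<j<n .
\]
By the strong Markov property, the pieces of $(\omega,\xi,\xi')$ between consecutive times $\tau_i$ are i.i.d.\ under $\hP$ after recentering. We first compare $S_{0,n}$ with the total mass.

\begin{lemma}\label{compare}
There is a random variable $\Gamma\geq0$ with $\hE[\Gamma^2]\leq C$ such that, for all $n\geq1$,
\[
\log W^*_{\tau_{n-1}}-\Gamma-(3d+6)\log(1+\tau_n)\leq S_{0,n}\leq\log W_{\tau_n}.
\]
\end{lemma}

\begin{proof}
The upper bound is immediate. For an integer $j\geq0$, Lemma \ref{spine} and Doob's inequality give
\[
\hE\Big[\frac{W_j^*}{Z_j(\xi_j)(1+|\xi_j|)^{d+1}}\Big]\leq\E[W_j^*W_j]\sum_y(1+|y|)^{-d-1}\leq C\,\E[W_j^2]\leq C(1+j).
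\]
The last step uses $m\leq1$. Also $\hE|\xi_j|\leq2\alpha j$. Hence the variables
\[
\Gamma_1=\sum_{j\geq0}\frac{W_j^*}{(1+j)^3Z_j(\xi_j)(1+|\xi_j|)^{d+1}},\qquad\Gamma_2=\sum_{j\geq0}\frac{1+|\xi_j|}{(1+j)^3}
\]
have bounded means, and both are at least one. For all $j$ they satisfy
\[
W_j^*\leq\Gamma_1\Gamma_2^{d+1}(1+j)^{3d+6}Z_j(\xi_j).
\]
Take $j=\lfloor\tau_n\rfloor\geq\tau_{n-1}$. Since $\xi$ is open, $Z_{\tau_n}(\xi_{\tau_n})\geq e^{-\alpha}Z_j(\xi_j)$. The lemma follows with $\Gamma=\alpha+\log\Gamma_1+(d+1)\log\Gamma_2$.
\end{proof}

Since $W^*\geq1$, the lemma and \eqref{tau} show that the negative part of $S_{0,n}$ is bounded in $L^2(\hP)$ uniformly in $N$, for each $n$. Kingman's theorem \cite{Kin}, for superadditive ergodic families with integrable negative parts, gives
\begin{equation}\label{chi}
\chi:=\sup_{n\geq1}\frac{\hE^0[S_{0,n}]}n=\lim_{n\to\infty}\frac{S_{0,n}}n\qquad\hP^0\text{-a.s.},
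\end{equation}
with $\chi\in(-\infty,\infty]$. By \eqref{tau}, $\hE^0[\log(1+\tau_n)]\leq C\log(n+1)$. As $\tau_n\geq n$, Lemmas \ref{compare} and \ref{entropy} yield
\[
\hE^0[S_{0,n+1}]\geq\hE^0[\log W_n]-C\log n\geq c(\log n)^2-C\log n>0
\]
for large $n$. Hence $\chi>0$. We show below that $\chi$ is finite.

\subsection{Completion of the proof.}
\emph{Upper bound.} Let $0<\chi'<\chi$. Choose $n$ and $h>0$ such that $\hE^0[S_{0,n}\wedge h]>\chi'n$. By \eqref{tv} and \eqref{tau}, the law of $S_{0,n}$ under $\hP$ converges to its law under $\hP^0$ as $N\to\infty$. By uniform integrability, $\hE[S_{0,n}\wedge h]>\chi'n$ for large $N$.

Let $\nu$ be the first time at which the random walk with i.i.d.\ steps $S_{in,(i+1)n}\wedge h$, $i\geq0$, exceeds $\log u$. Wald's identity gives $\chi'n\,\hE[\nu]\leq\log u+h$. By superadditivity, $W_{\tau_{n\nu}}>u$, so $L_{\sigma(u)}\leq n\nu$. Thus, for all large $N$ and all $u\geq1$,
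\begin{equation}\label{upper}
\hE[L_{\sigma(u)}]\leq(\log u+h)/\chi' .
\end{equation}
By \eqref{iso2}, this proves the last assertion of the proposition. It also gives
\[
\limsup_{N\to\infty}\frac{\E[W_{\sigma(N^a)}^2]}{\log N}\leq\frac{\kappa a}\chi .
\]

\emph{Finiteness of $\chi$.} Take $\lambda_1=0$. By \eqref{upper} and recurrence, $\sigma(u)<\infty$ holds $\hP^0$-a.s. Then \eqref{tilt} and optional stopping give
\[
1=\E[Q_{\sigma(u)};\sigma(u)<\infty]\leq4u^2\,\P(\sigma(u)<\infty).
\]
On $\{\sigma(4u)<\infty\}$ we have $W_{\sigma(4u)}-W_{\sigma(u)}\geq2u$. By orthogonality of martingale increments,
\[
\E[W_{\sigma(4u)}^2]-\E[W_{\sigma(u)}^2]\geq4u^2\,\P(\sigma(4u)<\infty)\geq1/16 .
\]
Summing over $u=4^j$ and comparing with \eqref{iso2} and \eqref{upper}, we get $\chi'\leq16\kappa\log4$. Hence $\chi<\infty$.

\emph{Lower bound.} Let $0<a'<a$ and $n=\lfloor(a'/\chi)\log N\rfloor$. By Lemma \ref{compare}, \eqref{tau} and \eqref{chi}, $n^{-1}\log W_{\tau_n}^*\to\chi$ in $\hP^0$-probability. So $\hP^0(\sigma(N^a)\geq\tau_n)\to1$. Since $n^2=o(R)$, \eqref{tau} also gives $\hP^0(\tau_n\leq R)\to1$. Therefore
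\[
\hP^0\big(L_{\sigma(N^a)\wedge R}\geq n\big)\to1 .
\]
The bound \eqref{tv} tends to zero at $t=R$, so the same holds under $\hP$. Using \eqref{iso2} and letting $a'\uparrow a$, we obtain
\[
\liminf_{N\to\infty}\frac{\E[W_{\sigma(N^a)\wedge R}^2]}{\log N}\geq\frac{\kappa a}\chi .
\]
As $\E[W_{\sigma(N^a)\wedge R}^2]\leq\E[W_{\sigma(N^a)}^2]$, both limits equal $\kappa a/\chi$.\qed

\section{Proof of Proposition \ref{peaks}}\label{sec4}

Time now runs forward again, and $\lambda<\lambda_*$. We show that a unit mass is amplified to height $u$ with probability much larger than $u^{-2}$, using only the marks in a small box. If $\eta$ stays below $b$, there can then be only few points where it exceeds $b/u$.

Start the process from a unit mass at $O$, and discard all mass that leaves the cube $[-h,h]^d$. Let $\pi(u,h)$ be the probability that some coordinate of this restricted process exceeds $u$ by time $h$.

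\begin{lemma}\label{amp}
There is $p\in(1,2)$ such that, for all large $N$ and all $u\geq2$, we have $\pi(u,h)\geq cu^{-p}$ for some integer $1\leq h\leq C\log u$.
\end{lemma}

\begin{proof}
Let $Y$ be the largest coordinate at time $t_0$ of the process restricted to $[-n_0,n_0]^d$, where $n_0=\lceil t_0^2\rceil$. When $\lambda_1=0$, the unrestricted process has the law of $Z$. In that case \eqref{crude} gives
\[
(2n_0+1)^d\,\E[Y^2]\geq\E\big[\|Z_{t_0}\|^2;\mathcal R_{t_0}<t_0^2\big]\geq m(t_0)-Ce^{Ct_0-t_0^2/2}.
\]
By Lemma \ref{lemm}(iii), we can fix $t_0$ with $\E[Y^2]>1$. We can then fix $p\in(1,2)$, $B>1$ and $\psi>0$ such that $\E[(Y\wedge B)^p]>e^\psi$. Since $Y$ depends on the marks in a fixed bounded box, this inequality also holds for the given $\lambda_1$ when $N$ is large.

Repeat the construction on successive time intervals of length $t_0$, restarting each time from a site that attains the maximum. This gives i.i.d.\ copies $Y_i$ of $Y$. By linearity, the process restricted to any cube containing $[-jn_0,jn_0]^d$ has, at time $jt_0$, a coordinate at least
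\[
\Pi_j=\prod_{i\leq j}(Y_i\wedge B).
\]
The sequence $\Pi_j^pe^{-\psi j}$ is a submartingale. Let $\nu$ be the first $j$ with $\Pi_j>u$, and let $n=\lceil(1+p\log u)/\psi\rceil$. Optional stopping at $\nu\wedge n$ gives
\[
1\leq(Bu)^p\,\P(\nu\leq n)+u^pe^{-\psi n}\leq(Bu)^p\,\P(\nu\leq n)+e^{-1}.
\]
The lemma follows with $h=\lceil n\max\{t_0,n_0\}\rceil$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{peaks}]
Let $\mathcal A=\{\sup_{\Lambda^+}\eta\leq b\}$. Fix $2\leq u\leq N^{d+2}$, take $h$ from Lemma \ref{amp}, and write $\pi=\pi(u,h)\in(0,1)$. For large $N$ we have $h\leq N$. Given $s_0\in[0,h)$ and $x_0\in\{0,\dots,2h\}^d$, consider the grid
\[
(s_0+h\Z)\times\big(x_0+(2h+1)\Z^d\big).
\]
Perform a trial at each grid point $(s,x)\in\Lambda$ with $\eta_s(x)>b/u$. The trial succeeds if the amplification event defining $\pi$ occurs in the box $[s,s+h]\times(x+[-h,h]^d)$. A success forces $\eta>b$ somewhere in $\Lambda^+$, so all trials fail on $\mathcal A$.

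Given the past up to time $s$, the trials started at time $s$ are independent, each with success probability $\pi$. Let $\mathcal N$ be the total number of trials. Conditioning successively on the grid times gives
\[
\E\big[(1-\pi)^{-\mathcal N};\text{ all trials fail}\big]=1 .
\]
Since $(1-\pi)^{-\mathcal N}\geq\pi\mathcal N$, we get $\E[\mathcal N;\mathcal A]\leq1/\pi\leq Cu^p$. Integrating over $s_0$ and summing over $x_0$,
\[
\E\Big[\int_\Lambda\one_{\{\eta>b/u\}}\,;\ \mathcal A\Big]\leq Cu^p(\log u)^{d+1}.
\]

Fix $q\in(p,2)$. Apply this bound with $u=2^j\leq N^{d+2}$, $j\geq1$, to the points where $2^{-j}b<\eta\leq2^{1-j}b$. On $\mathcal A$, all other points of $\Lambda$ satisfy $\eta\leq2bN^{-d-2}$. Hence
\[
\E\Big[\int_\Lambda\eta^q\,;\ \mathcal A\Big]\leq Cb^q\sum_{j\geq1}2^{-j(q-p)}j^{d+1}+C(t,K)N^{d+2}\big(2bN^{-d-2}\big)^q\leq C(t,K)\,b^q .\qedhere
\]
\end{proof}

\end{document}
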